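\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\n}{\nonumber \\}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ad}{{\rm ad}\,}

\begin{document}

\begin{center}
\Large\bf Classification of exact Heisenberg operator solutions\\
with finitely many frequencies
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
All one-dimensional Hamiltonians $p^2+V(x)$ and all functions $X(x)$ whose
Heisenberg evolution has finitely many frequencies are determined. The
number of frequencies and their dependence on the energy are arbitrary, and
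$V$ and $X$ are only assumed smooth. The Hamiltonians are exactly the
Darboux transforms of the free particle and the rational Darboux transforms
of the systems with a sinusoidal coordinate. For the latter we obtain the
closure relation, the frequencies and the annihilation-creation operators
explicitly. This determines the Schr\"odinger operators of the
continuous-discrete bispectral problem, for recurrences of any length.
\end{abstract}

\section*{Introduction}

The annihilation and creation operators of the harmonic oscillator are the
two frequency components of its coordinate. Odake and Sasaki
\cite{letter,os7} extended this to every system with a {\em sinusoidal
coordinate\/}, a function whose commutators with the Hamiltonian close at
the second order, and they found all potentials that have one. Odake
\cite{odake} introduced closure relations of higher order, which still give
an exact Heisenberg operator solution. In the bispectral problem such
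relations are known as {\em ad-conditions\/} \cite{dg,reach}. Apart from the
case in which all frequencies vanish \cite{dg}, they have been solved only
for a few relations of low order \cite{os7,reach,grun}.

In this paper we solve them for all orders at once, and we find the
functions as well as the potentials. We also show that a bounded number of
frequencies forces a closure relation. The classification therefore covers
every Schr\"odinger operator whose eigenfunctions obey a recurrence relation
of bounded length, whether or not they are polynomials.

\subsection*{Heisenberg Operator Solution}

Let $V$ and $X$ be smooth complex-valued functions on an open interval, with
$X$ not constant, and let
\[
  \cH=-\partial^2+V(x),\qquad \partial=d/dx .
\]
No boundary conditions are imposed: an {\em eigenfunction\/} is any non-zero
solution of $\cH\phi=E\phi$. A {\em closure relation of order\/} $K$ is an
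operator identity
\begin{equation}
  (\ad\cH)^KX=\sum_{j=0}^{K-1}(\ad\cH)^jX\cdot R_j(\cH)+R_{-1}(\cH),
  \label{closure}
\end{equation}
in which $\ad\cH\,Y=[\cH,Y]$ and the $R_j$ are polynomials.

The answer involves two conditions at a pole of $V$, placed at $y=0$. For an
integer $m\ge0$ they are
\begin{gather}
  V=\frac{m(m+1)}{y^2}+\sum_{j\ge0}v_jy^j,\qquad v_1=v_3=\cdots=v_{2m-1}=0,
  \label{locV}\\
  X'=X'''=\cdots=X^{(2m-1)}=0\quad\text{at }y=0.
  \label{locX}
\end{gather}
We use the following result \cite[Proposition 3.3]{dg}. If $V$ has at most a
double pole at $y=0$, then all eigenfunctions, for all $E$, are meromorphic
there if and only if \eqref{locV} holds for some $m$.

\paragraph{Pairs of type I.}
A system $\cH_0=-\partial^2+V_0$ with a sinusoidal coordinate is given by a
non-constant entire function $\eta$ and two polynomials:
\begin{gather}
  \eta'^2=S(\eta),\qquad V_0=U(\eta)/S(\eta),\n
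  S=S_2\eta^2+S_1\eta+S_0,\qquad U=U_2\eta^2+U_1\eta+U_0.
  \label{sinus}
\end{gather}
Up to complex affine changes of $x$ and $\eta$ there are four families:
\[
\begin{array}{lll}
  \eta=x, & V_0=ax^2+bx+c & \text{(harmonic or linear)},\\
  \eta=x^2, & V_0=ax^2+b/x^2+c & \text{(radial oscillator)},\\
  \eta=e^{-x}, & V_0=ae^{2x}+be^{x}+c & \text{(Morse)},\\
  \eta=\cos2x,\ & V_0=a/\sin^2x+b/\cos^2x+c\ & \text{(P\"oschl-Teller)}.
\end{array}
\]
We say that $(V,X)$ is of {\em type I\/} if
\begin{equation}
  V=V_0-2(\log\tau)'',
  \label{Vtau}
\end{equation}
where $\tau$ and $X$ are polynomials in $\eta$, $\tau$ is coprime to $S$,
and \eqref{locV}, \eqref{locX} hold at every zero of $\tau(\eta(x))$.

\paragraph{Pairs of type II.}
An exponential polynomial is a finite sum $\sum p_\gamma(x)e^{\gamma x}$
with polynomial $p_\gamma$. Any finite set of them lies in a ring
\[
  \cR=\C[x,z_1^{\pm1},\ldots,z_r^{\pm1}],\qquad z_i=e^{\gamma_ix},
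\]
with $\gamma_i$ linearly independent over $\mathbb{Q}$. The generator $x$
may be omitted if it does not occur. The functions $x,z_1,\ldots,z_r$ are
algebraically independent. A {\em point\/} $P$ assigns to them arbitrary
values $x_P\in\C$, $z_{i,P}\in\C\setminus\{0\}$. The {\em expansion at\/}
$P$ is the Laurent series in $y$ obtained by putting $x=x_P+y$,
$z_i=z_{i,P}e^{\gamma_iy}$.

This expansion commutes with differentiation. It is injective, being an
automorphism of $\cR$ followed by the ordinary expansion at $x=0$. Hence an
irreducible $\pi\in\cR$ does not divide $\pi'$, since otherwise its
expansion at one of its zeros would vanish. So, at a generic point of
$\pi=0$, the order of a rational function in $y$ equals its order in $\pi$.

We say that $(V,X)$ is of {\em type II\/} if \eqref{Vtau} holds with $V_0$
constant and $\tau,X\in\cR$, and \eqref{locV}, \eqref{locX} hold at a
generic point of each component of $\tau=0$.

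\paragraph{Darboux transforms.}
We call $\cH$ a {\em Darboux transform\/} of $\cH_0$ if
\begin{equation}
  \cH D=D\cH_0
  \label{inter}
\end{equation}
for a non-zero differential operator $D$. Such a $D$ has a constant leading
coefficient and an $\cH_0$-invariant kernel, so it factorises into the usual
first order steps. For $\cH_0$ as in \eqref{sinus}, the transform is called
{\em rational\/} if $D$ lies in $\fD$ or in $\eta'\fD$, where
$\fD\eqdef\C(\eta)[d/d\eta]$.

\bigskip\noindent
{\bf Theorem.} {\em
{\rm(A)} The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is an integer $K$ such that, for infinitely many $E$,
  some eigenfunction $\phi$ of energy $E$ has $X\phi$ annihilated by a
  non-zero polynomial in $\cH$ of degree at most $K$.
\item[{\rm(b)}] $X$ satisfies a closure relation \eqref{closure} of some
  order.
\item[{\rm(c)}] $(V,X)$ is of type I or of type II.
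\end{itemize}
{\rm(B)} For type I with $X$ of degree $L$ in $\eta$, there is a closure
relation of order $2L$:
\begin{equation}
  \prod_{k=1}^L\Bigl((\ad\cH+S_2k^2)^2-4k^2(U_2-S_2E)\Bigr)X=R_{-1}(\cH),
  \label{explicit}
\end{equation}
in which $E$ stands for multiplication by $\cH$ from the right.

\smallskip\noindent
{\rm(C)} A given $\cH$ admits such an $X$ if and only if it is a Darboux
transform of a Hamiltonian with constant potential, or a rational Darboux
transform of a system \eqref{sinus}.}

\bigskip
Condition (a) holds whenever there is a recurrence
$X\phi_n=\sum_{|k|\le L}r_{n,k}\phi_{n+k}$ on infinitely many energy levels,
whatever the spectrum. More generally it holds whenever
$e^{it\cH}Xe^{-it\cH}\phi_n$ contains a bounded number of frequencies on
infinitely many levels.

The implication (b)$\Rightarrow$(a) follows by applying $\ad\cH$ to
\eqref{closure} and using $((\ad\cH)^jX)\phi=(\cH-E)^jX\phi$. We prove
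(a)$\Rightarrow$(c) first, then (c)$\Rightarrow$(b) together with (B), and
finally (C).

One formula is needed throughout. Let $\cH_i=-\partial^2+V_i$, $i=1,2$.
Every differential operator is uniquely of the form
$Y=\sum_n(A_n+B_n\partial)\cH_2^n$. We identify it with the pair
$(A,B)=\sum_n(A_n,B_n)E^n$, so that $Y\psi=A\psi+B\psi'$ when
$\cH_2\psi=E\psi$. Differentiating twice, we find for
$\delta Y\eqdef\cH_1Y-Y\cH_2$
\begin{equation}
  -\delta(A,B)=\bigl(A''+2(V_2-E)B'+V_2'B,\ 2A'+B''\bigr)-(V_1-V_2)(A,B).
  \label{delta}
\end{equation}
Unless stated otherwise, $\cH_1=\cH_2=\cH$ and $\delta=\ad\cH$.

\subsection*{Determination of the Potential}

For a polynomial $F(\mu,E)=\sum F_{ij}\mu^iE^j$ put
$F\cdot Y=\sum F_{ij}\cH^iY\cH^j$. Call a differential operator $Y$
{\em closed\/} if $F\cdot Y=0$ for some $F\ne0$. We assume (a) and derive
(c) in five steps.

\paragraph{1. The function $X$ is closed.}
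Fix $x_0$ in the interval. Let $\hat\phi$ be the Taylor series at $x_0$ of
the eigenfunction with energy $E$ and initial data
$(p:q)\in\mathbb{P}^1$. Its coefficients are polynomial in $E$ and linear in
$(p,q)$. For $c(\mu)=\sum_{j\le K}c_j\mu^j$, the condition
$c(\cH)X\hat\phi=0$ defines an algebraic subset of
$\C\times\mathbb{P}^K\times\mathbb{P}^1$. Its projection to
$\C\times\mathbb{P}^K$ is algebraic, since $\mathbb{P}^1$ is complete. So is
the intersection of these projections over all $x_0$.

By (a), $E$ takes infinitely many values on this intersection, which
therefore contains an irreducible curve $C$ on which $E$ is not constant.
The pairs $(\mu,E)$ with $c(\mu)=0$ for some $(E,c)\in C$ form a
constructible set of dimension at most one. Let $F_1\neq0$ be a polynomial
vanishing on it, and put $F=F_1^K$. Then $c(\mu)$ divides $F(\mu,E)$ for
every $(E,c)\in C$.

Hence, at every $x_0$, the Taylor expansion of the operator $F\cdot X$
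annihilates formal eigenfunctions of infinitely many energies. A non-zero
differential operator with power series coefficients has a finite
dimensional kernel. Thus $F\cdot X=0$.

\paragraph{2. The algebra of closed operators.}
Constants and $\cH$ are closed, and so are sums of closed operators. The
same holds for products. Let $F\cdot Y=G\cdot Z=0$ with $Y,Z\ne0$. Non-zero
polynomials in $\cH$ are not zero divisors, so we may remove from $F$ and
$G$ all factors that depend on one variable only. Then $F(\mu,\nu)$ and
$G(\nu,E)$ are coprime. The linear map
$\mu^i\nu^jE^k\mapsto\cH^iY\cH^jZ\cH^k$ vanishes on the ideal they generate.
This ideal contains their resultant in $\nu$, a non-zero polynomial in
$(\mu,E)$. So $YZ$ is closed.

Every closed function $f$ is an exponential polynomial. Indeed, write its
relation as $\sum c_{jn}(\ad\cH)^jf\cdot\cH^n=0$. The term $(j,n)$ has order
at most $j+2n$, and the coefficient of $\partial^{j+2n}$ in it is
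$c_{jn}(-2)^j(-1)^nf^{(j)}$. The terms with the largest $j+2n$ give a
non-trivial linear differential equation for $f$ with constant coefficients.

From $[[\cH,f],g]=-2f'g'$ we see that $f'g'$ is closed when $f$ and $g$ are.
So $X'^2$ and $X'^2X''=\frac12(X'^2)'X'$ are closed. The identities
\begin{gather*}
  2X'^3\partial=-X'^2[\cH,X]-X'^2X'',\\
  X'^6V=X'^6\cH+(X'^3\partial)^2-3X'^2X''\,(X'^3\partial)
\end{gather*}
then show that $X'^6V$ is closed, and hence is an exponential polynomial.

Let $\Gamma=\Z\gamma_1\oplus\cdots\oplus\Z\gamma_r$ be the group generated
by the exponents of $X$ and $X'^6V$. Let $\cR$ be the corresponding ring,
with $x$ included only if it occurs in one of these two functions. Let $\fB$
be the ring of closed functions in $\cR$. Let $\bK$ and $\bF$ be the
fraction fields of $\cR$ and $\fB$.

The field $\bF$ contains $X,X'^2,X'',V$ and is stable under $X'\partial$. So
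$\bF+X'\bF$ is a field stable under $\partial$. Operators with constant
coefficients extract from an exponential polynomial all the monomials
$x^je^{\gamma x}$ with $j\le\deg p_\gamma$. Therefore
\begin{equation}
  \bK=\bF+X'\bF,\qquad[\bK:\bF]\le2.
  \label{index2}
\end{equation}

\paragraph{3. A restriction on growth.}
Let $d$ be a degree on $\bK$, that is, minus a real valuation trivial on
$\C$. Suppose that $d(h')\le d(h)+\epsilon$ for all $h$, and that
$d(V)>2|\epsilon|$. Put $N\eqdef V\partial^2+\frac12V'\partial$. We claim
that for each non-zero $f\in\fB$
\begin{equation}
  d(N^jf)<d(f)+j\bigl(d(V)+2\epsilon\bigr)\quad\text{for some }j.
  \label{growth}
\end{equation}

Let $F\cdot f=0$ and fix a number $E$ with $F(\,\cdot\,,E)\not\equiv0$. The
pairs $\delta^j(f,0)$ then span a finite dimensional space over $\C$. The
quantity $\|(A,B)\|\eqdef\max(d(A),d(B)+w)$, with $w=d(V)/2$, is bounded
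above on this space. Split \eqref{delta} as $-\delta=T+T_1$, where
\[
  T(A,B)=(2VB'+V'B,\ 2A'),\qquad T_1(A,B)=(A''-2EB',\ B'').
\]
The map $T$ raises $\|\cdot\|$ by at most $w+\epsilon$. The map $T_1$ raises
it by at most $\max(2\epsilon,\epsilon-w)<w+\epsilon$. Moreover
$T^2(A,0)=(4NA,0)$. If \eqref{growth} failed, we would have
$\|\delta^{2j}(f,0)\|=d(f)+2j(w+\epsilon)$ for all $j$, which is unbounded.
This proves \eqref{growth}.

\paragraph{4. The poles.}
Consider the expansions at an arbitrary point $P$. Suppose
$V=cy^{-n}+\cdots$ with $c\neq0$, $n\ge3$, and put $\nu=1+n/2>2$. Then
$Ny^q=cq(q-\nu)y^{q-2\nu}+\cdots$. By \eqref{growth}, with $d$ the pole
order and $\epsilon=1$, every non-zero $f\in\fB$ has order in $\nu\Z$. But
$X-X(P)$ has some order $q\geq1$, and $X'^2$ has order $2q-2$. This gives
$2\in\nu\Z$, a contradiction. Hence
\[
  V=g(g-1)y^{-2}+O(y^{-1}),\qquad
  \cH y^\sigma=-(\sigma-g)(\sigma+g-1)y^{\sigma-2}+\cdots,
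\]
where we take ${\rm Re}\,g\ge\frac12$. It follows that a series lying in a
finite dimensional $\cH$-invariant space has its leading exponent in
\[
  \Sigma\eqdef\{g,g+2,g+4,\ldots\}\cup\{1-g,3-g,5-g,\ldots\}.
\]
There are two possibilities.

\smallskip
(i) {\em All non-zero elements of $\fB$ have even order at $P$.} We call $P$
a {\em mirror point}. The function $\xi=(X-X(P))^2/X'^2\in\bF$ has order
two. By repeated subtraction of leading terms, every element of $\bF$ is a
Laurent series in $\xi$. In particular $\xi'^2=\Phi(\xi)$ for a power series
$\Phi$, and $\xi''=\frac12\,d\Phi/d\xi$. This equation has only one formal
solution with $\xi(0)=\xi'(0)=0$, so $\xi$ is even in $y$. Hence all of
$\bF$ is even in $y$.

Thus the reflection $x\mapsto2x_P-x$, $z_i\mapsto z_{i,P}^2/z_i$ fixes
$\bF$. By \eqref{index2} it is the only non-trivial automorphism of $\bK$
over $\bF$, and $\bF$ is its fixed field. The mirror points are its fixed
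points, so there are finitely many of them.

\smallskip
(ii) {\em Some $f\in\fB$ has odd order $q$ at $P$.} We show that
\eqref{locV} and \eqref{locX} hold. Let $\psi=y^g(1+\cdots)$ be a Frobenius
solution of generic energy. The space $M=\C[\cH](f\psi)$ is finite
dimensional, so $g+q\in\Sigma$. Since $q$ is odd, $g=m+1$ is an integer.
Applying $\cH$ repeatedly to $f\psi$ gives elements $\phi_\sigma\in M$ with
leading exponents $\sigma=m,m-2,\ldots,-m$.

Now let $E$ be arbitrary and start with $\phi=\phi_{-m}$. If
$(\cH-E)\phi\in M$ has a leading exponent $\sigma<m$, then
$\sigma\in\{-m,-m+2,\ldots,m-2\}$. We can raise $\sigma$ by adding a
multiple of $\phi_{\sigma+2}$ to $\phi$. In this way we reach
$(\cH-E)\phi=O(y^m)$. The remainder is removed by adding a series
$O(y^{m+2})$, since the indicial polynomial has no root beyond $m+1$. So for
every $E$ there are Laurent series solutions with both exponents $-m$ and
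$m+1$. They converge, as the singularity is regular. By the result quoted
from \cite{dg}, \eqref{locV} holds.

The series with all exponents in $\Sigma$ form the space
\begin{equation}
  Q\eqdef y^{-m}\C[[y^2]]+y^m\C[[y]].
  \label{Q}
\end{equation}
Condition \eqref{locV} gives $\cH Q\subset Q$. A Laurent series outside $Q$
is an element of $Q$ plus a series with leading exponent outside $\Sigma$,
so its images under the powers of $\cH$ have unbounded pole order. Hence $Q$
contains all eigenfunctions. It also contains $X\psi$ for an eigenfunction
$\psi=y^{-m}+\cdots$ of generic energy. Now $y^mQ$ is a ring in which
$y^m\psi$ is invertible. So $X\in y^mQ$, which is \eqref{locX}.

\smallskip
We can now remove the poles. Let $\pi$ be an irreducible factor of the
denominator of $V$ whose zero set is not a single mirror point. Case (ii)
applies at generic points of $\pi=0$. There the rational function
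$\pi^2V/\pi'^2$ takes the values $m(m+1)$, so by continuity $m=m_\pi$ is
constant. Put
\[
  \tau=\prod_\pi\pi^{m_\pi(m_\pi+1)/2},\qquad V_0=V+2(\log\tau)''.
\]
By \eqref{locV}, $V_0$ has no pole along any of these $\pi$. Hence
$V_0\in\cR$, except possibly in the following case.

The {\em symmetric case\/} is that in which $\bK$ has a single generator
($x$ or $z_1$) and a mirror point exists. After an affine change of $x$ we
then have $\bF=\C(\eta)$ with $\eta=x^2$ or $\eta=\cos2x$, and
$X\in\C[\eta]$. The mirror points correspond to the zeros of $S$. The other
poles of $V$ come in reflected pairs, so $\tau$ is, up to a unit of $\cR$, a
polynomial in $\eta$ coprime to $S$. At the mirror points $V_0$ has at most
double poles in $y$, so $SV_0\in\C[\eta]$.

\paragraph{5. The behaviour at infinity.}
Suppose first that $\Gamma=0$, so $\bK=\C(x)$. If $V\sim cx^n$ with $n\ge3$,
then $Nx^q\sim cq(q-1+n/2)x^{q+n-2}$, and the coefficient is non-zero for
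all $q\ge1$. This contradicts \eqref{growth} for $f=X$, $d=\deg$,
$\epsilon=-1$. So $V_0=O(x^2)$, and the pair is of type I with $\eta=x$ or
$\eta=x^2$.

Now let $\Gamma\ne0$, and let $\ell:\Gamma\to\mathbb{R}$ be additive and
injective. Ordering the exponentials by $\ell$ gives each non-zero $f\in\bK$
a leading term $f_0(x)e^{\alpha x}$ with $f_0\in\C(x)$. Define
\begin{equation}
  d_\ell(f)=\ell(\alpha),\qquad v(f)=(\alpha,\deg f_0)\in\Gamma\times\Z.
  \label{v}
\end{equation}
The values of $v$ are ordered first by $\ell(\alpha)$ and then by
$\deg f_0$. Differentiation raises neither $d_\ell$ nor $v$, and it
preserves $v$ when $\alpha\ne0$.

\smallskip
{\em Suppose $d_\ell(V)>0$ for some $\ell$.} Write the leading term of $V$
as $\omega^2=p(x)e^{\beta x}$. For non-zero $f\in\fB$ put
$h_j=(\omega\partial)^j(f_0e^{\alpha x})$, an algebraic function times
$e^{(\alpha+j\beta/2)x}$. The leading part of $N$ is $(\omega\partial)^2$.
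So \eqref{growth} with $\epsilon=0$ says that $h_j=0$ for large $j$. The
last non-zero one, $h_k$, is constant, whence $\alpha+k\beta/2=0$. For $j<k$
the exponent of $h_j$ is not zero, so each step adds $\frac12\deg p$ to the
degree in $x$. Therefore
\begin{equation}
  v(f)=-\tfrac k2\,v(V)\quad\text{for some integer }k\ge0.
  \label{ray}
\end{equation}

After subtracting a constant from $X$ we may assume $k\ge1$ for $X$. Then
$\rho=X'/X$ satisfies $v(\rho)=0$, $\rho^2\in\bF$ and $\bK=\bF+\rho\bF$. For
$f_1,f_2\in\bF$, at least one of $f_1\pm\rho f_2$ has
$v=\max(v(f_1),v(f_2))$, and their product lies in $\bF$. So $v$ takes the
same values on $\bK$ as on $\bF$. By \eqref{ray}, all of them are integer
multiples of $\frac12v(V)$.

Since $\beta\neq0$, this means that $x\notin\cR$ and
$\Gamma\subset\frac12\beta\Z$. Thus $V$ is rational in
$\eta=e^{-\beta x/2}$, with a double pole at $\eta=0$. By \eqref{ray}, $X$
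is a polynomial in $\eta$. Also $V$ is bounded as $\eta\to\infty$, since
otherwise the same argument with $-\ell$ would make $X$ a polynomial in
$\eta^{-1}$. The symmetric case is excluded, because $X$ is not invariant
under $\eta\mapsto{\rm const}/\eta$. Hence $V_0=a\eta^{-2}+b\eta^{-1}+c$. Up
to a unit, $\tau$ is a polynomial in $\eta$ that does not vanish at
$\eta=0$. The pair is of type I, in the Morse family.

\smallskip
{\em Suppose $d_\ell(V)\le0$ for all $\ell$.} The same then holds for $V_0$.
In the symmetric case $\eta=\cos2x$ and $SV_0$ has degree at most two. The
pair is of type I, in the P\"oschl-Teller family.

Otherwise $V_0\in\cR$, and using $\pm\ell$ we get $V_0\in\C[x]$. Suppose
$V_0=cx^n+\cdots$ with $c\neq0$, $n\ge1$. Take for $d$ the degree in $x$
with the $z_i$ treated as coefficients, so that $\epsilon=0$. For
$f=x^qf_1(z)+\cdots\in\fB$ we have
$N^jf=c^jx^{q+jn}\partial^{2j}f_1+\cdots$. By \eqref{growth}, $f_1$ is
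constant. So every non-zero element of $\bF$ has a constant leading
coefficient in $x$. But $z_1$ satisfies a monic quadratic equation over
$\bF$, by \eqref{index2}. The highest power of $x$ in it gives a non-trivial
equation for $z_1$ over $\C$, which is absurd. Hence $V_0$ is constant and
the pair is of type II.

This proves (a)$\Rightarrow$(c).

\subsection*{Closure Relations}

Let $(V,X)$ be of type I or II. For type II, a `zero of $\tau$' will mean a
generic point of a component of $\tau=0$. At a zero, $\tau$ vanishes to
order $m(m+1)/2\ge m$. The space $Q$ of \eqref{Q} contains all
eigenfunctions and is preserved by $\cH$ and $X$.

If $\psi_1,\psi_2$ are eigenfunctions of energy $E$ with unit Wronskian,
then any $Y=(A,B)$ satisfies
\begin{equation}
  A=\psi_2'\,Y\psi_1-\psi_1'\,Y\psi_2,\qquad
  B=\psi_1\,Y\psi_2-\psi_2\,Y\psi_1.
  \label{AB}
\end{equation}
So, if $Y$ preserves $Q$, the poles of $A$ and $B$ have order at most
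$2m+1$, and $\tau^3A$, $\tau^3B$ are regular. Moreover $B\,dx$ has no
residue, because a product of two elements of $Q$ has no term $y^{-1}$.

\paragraph{Type II.}
The pairs $(A_j,B_j)=\delta^j(X,0)$ have entries in $\cR[\tau^{-1}][E]$ and
preserve each $Q$. Hence $\tau^3A_j,\tau^3B_j\in\cR[E]$. The degree in any
one of the variables $x,z_i,z_i^{-1}$ is not raised by differentiation, and
it is at most zero for $V$. By \eqref{delta}, only finitely many monomials
of $\cR$ occur in all the $\tau^3A_j,\tau^3B_j$ together. So the $\delta^jX$
generate a submodule of a finitely generated $\C[E]$-module. Some
$\delta^KX$ is therefore a $\C[E]$-combination of the preceding ones, which
is \eqref{closure}.

\paragraph{Type I.}
An operator in $\fD$ has $B=\eta'b$ with $A,b\in\C(\eta)[E]$. Define
\[
  \deg Y\eqdef\max(\deg_\eta A,\ \deg_\eta b+1).
\]
Let each of $V_1,V_2$ be either $V$ or $V_0$. With a dot for $d/d\eta$ and
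$W=(V_2-E)S$, formula \eqref{delta} becomes
\begin{align}
  -\delta(A,b)=\bigl(&S\ddot A+\tfrac12\dot S\dot A+2W\dot b+\dot Wb,\n
  &2\dot A+S\ddot b+\tfrac32\dot S\dot b+\tfrac12\ddot Sb\bigr)
  -(V_1-V_2)(A,b).
  \label{deltaeta}
\end{align}
As $\eta\to\infty$ we have $V-V_0=O(\eta^{-1})$ and
$W=(U_2-S_2E)\eta^2+O(\eta)$. So $\delta$ does not raise the degree. In
degree $k$ it acts on the coefficients of $\eta^k$ in $A$ and $\eta^{k-1}$
in $b$ by the matrix
\begin{equation}
  -\begin{pmatrix}S_2k^2&2k(U_2-S_2E)\\2k&S_2k^2\end{pmatrix}.
  \label{matrix}
\end{equation}
Its characteristic polynomial is the $k$-th factor in \eqref{explicit}.

Take $V_1=V_2$. Left multiplication by $\cH_2$ is $E+\delta$, so it does not
raise the degree. Hence left multiplication by
$\eta'\partial=-\frac12[\cH_2,\eta]-\frac14\dot S$ raises it by at most one.
It follows that
\begin{equation}
  \deg YZ\le\deg Y+\deg Z.
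  \label{subadd}
\end{equation}
The same reasoning shows that the operators with
$A,b\in\C[\eta,\tau^{-1}][E]$ form a ring $\fD_\tau$.

Now let $V_1=V_2=V$, and let $\fM$ be the subring of $\fD_\tau$ that
preserves every $Q$. It contains $\cH$ and $X$. For $Y\in\fM$, both
$\tau^3A$ and $\tau^3b$ are polynomials, so the degrees of the non-zero
elements are bounded below. Powers of a non-zero element of $\fD$ are
non-zero. So by \eqref{subadd}, {\em $\fM$ has no non-zero element of
negative degree}.

Next let $Y\in\fM$ have degree zero. The form $b\,d\eta=B\,dx$ has no
residue at finite $\eta$, and hence none at infinity. So $b=O(\eta^{-2})$
and $A=R(E)+O(\eta^{-1})$ for a polynomial $R$. Then $Y-R(\cH)\in\fM$ has
negative degree, so $Y=R(\cH)$.

By \eqref{matrix} and the Cayley-Hamilton theorem, the left side of
\eqref{explicit} is an element of $\fM$ of degree at most zero. It is
therefore a polynomial in $\cH$. This proves (B) and completes the proof
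of (A).

\subsection*{Darboux Transformations}

We first construct the operator $D$ of \eqref{inter} for a pair of type I or
II. Take $\cH_1=\cH$ and $\cH_2=\cH_0=-\partial^2+V_0$. We need a non-zero
solution of $\delta D=0$. It is enough to find a finite dimensional
$\delta$-invariant space on which $\delta$ is not surjective. Since $V_0$ is
regular at the zeros of $\tau$, the property $Y\C[[y]]\subset Q$ passes from
$Y$ to $\delta Y$.

\paragraph{Type I.}
Let $\fN$ consist of the $Y\in\fD_\tau$ with $Y\C[[y]]\subset Q$ at each
zero $\eta_i$ of $\tau$. It is a $\C[E]$-module, stable under $\delta$ and
under right multiplication by $\eta$. By \eqref{AB}, now with eigenfunctions
of $\cH_0$, the poles of $A$ and $b$ at $\eta_i$ have order at most $m_i$.
So the elements of degree at most $k$ form a module $\fN_k$ of finite rank.

The pairs $(A,b)$ with such poles and of degree at most zero depend on
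$1+2\sum m_i$ coefficients. At $\eta_i$, let $\psi_1,\psi_2$ be the
eigenfunctions of $\cH_0$ with initial data $(1,0)$ and $(0,1)$. The
conditions $Y\psi_1,Y\psi_2\in Q$ are $2m_i$ linear equations, with
coefficients polynomial in $E$. So there is a non-zero solution over
$\C[E]$. The coefficients of $E^n$ in $\psi_1$ and $\psi_2$ have orders $2n$
and $2n+1$ in $y$. Hence these conditions, holding for all $E$, give
$Y\C[[y]]\subset Q$. Thus $\fN_0\ne0$.

Applying \eqref{subadd} to $Y\eta$ and to $(Y\eta)\eta^{-1}$ gives
$\deg Y\eta=\deg Y+1$. So $\fN$ has an element of degree exactly zero, and
$\fN_{-1}$ has smaller rank than $\fN_0$. The matrix \eqref{matrix} vanishes
for $k=0$, so $\delta\fN_0\subset\fN_{-1}$. Hence $\delta$ has a non-zero
kernel in $\fN_0\subset\fD$.

\paragraph{Type II.}
Represent an operator by its symbol $\sigma=e^{-kx}Y(e^{kx})$, a polynomial
in $k$. Then
\[
  \delta\sigma=-\sigma''-2k\sigma'+(V-V_0)\sigma.
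\]
Fix $v$ as in \eqref{v}, and extend it to polynomials in $k$ by taking the
maximum over the coefficients. Multiply $\tau$ by an exponential so that its
leading exponent is zero. Then $v(\tau')<v(\tau)$ and $v(V-V_0)<0$.

Multiplication by $\tau$ maps $\C[[y]]$ into $Q$, so the symbols
$\sigma_j=\delta^j\tau$ satisfy $\tau\sigma_j\in\cR[k]$. Their degrees in
$x,z_i,z_i^{-1}$ are bounded as before. They therefore span a finite
dimensional space over $\C(k)$. Since $v(\sigma_j)<v(\tau)$ for $j\ge1$, the
element $\sigma_0=\tau$ is not in the image of $\delta$ on this space. So
$\delta$ has a non-zero kernel, and clearing denominators in $k$ gives $D$.

\paragraph{The converse.}
Suppose \eqref{inter} holds. The formal transpose $D^t$ satisfies
$D^t\cH=\cH_0D^t$, so for any function $X$
\begin{equation}
  \sum F_{ij}\,\cH_0^i\,(D^tXD)\,\cH_0^j=D^t\,(F\cdot X)\,D.
  \label{transfer}
\end{equation}
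Thus $X$ is closed for $\cH$, and so satisfies (a), as soon as $D^tXD$ is
closed for $\cH_0$. Recall from Step 2 that closed operators form an
algebra.

For a rational transform of \eqref{sinus}, both $\eta$ and
$S\,d/d\eta=\eta'\partial$ are closed for $\cH_0$, by (B) with $\tau=1$.
They generate all the operators $p(\eta)S^j(d/d\eta)^j$ with $p$ a
polynomial. For $X\in\C[\eta]$ the operator $D^tXD$ lies in $\fD$. Its
coefficients are linear combinations of finitely many derivatives of $X$,
with fixed rational coefficients. Let $q(\eta)$ be a non-constant multiple
of $S$ and of all their denominators. Then $X=q^n$ works for large $n$.

For constant $V_0$, the kernel of $D$ has a basis of exponential
polynomials. If $q$ is their Wronskian, the coefficients of $D$ lie in
$q^{-1}\cR$ for a suitable $\cR$ containing $x$. For $X=xq^n$ with large $n$
we get $D^tXD\in\cR[\partial]$. This is closed for $\cH_0$, because $x$,
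$e^{\gamma x}$ and $\partial$ are. The proof of the theorem is complete.

\subsection*{Annihilation-Creation Operators}

Consider type I with $(S_2,U_2)\ne(0,0)$. By \eqref{explicit}, $X$ is
annihilated by $\prod_{k=-L}^L(\ad\cH-\alpha_k)$, where the frequencies
\begin{equation}
  \alpha_k(E)=-S_2k^2+2k\sqrt{U_2-S_2E},\qquad -L\le k\le L,
  \label{freq}
\end{equation}
are distinct functions of $E$. Lagrange interpolation gives the exact
Heisenberg operator solution
\begin{equation}
  e^{it\cH}Xe^{-it\cH}=\sum_{k=-L}^La^{(k)}e^{i\alpha_k(\cH)t},\qquad
  a^{(k)}\eqdef\prod_{j\ne k}\frac{\ad\cH-\alpha_j}{\alpha_k-\alpha_j}\,X.
  \label{heis}
\end{equation}
Functions of $\cH$ stand on the right, as in \cite{letter,odake}. The
formula is an identity of power series in $t$ on each eigenfunction at whose
energy the $\alpha_k$ are distinct. The operator $a^{(k)}$ sends a solution
of energy $E$ to a solution of energy $E+\alpha_k(E)$.

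These operators do not depend on the choice of $X\in\C[\eta]$, apart from
normalisation. Indeed, the part of $\fM$ of degree at most zero is
$\C[\cH]$. Each degree $k\ge1$ adds at most the two eigenvalues
$\alpha_{\pm k}$ of \eqref{matrix}. So, over the algebraic closure of
$\C(E)$, each eigenspace of $\ad\cH$ in $\fM$ has dimension at most one. Two
non-zero operators $a^{(k)}$ obtained from different $X$ thus differ by a
right factor that is a function of $\cH$.

Several special cases of the theorem were known. The order two
classification, and \eqref{explicit} for $\tau=1$, $L=1$, are due to Odake
and Sasaki \cite{letter,os7}, whose Hamiltonian is $\cH/2$. The nilpotent
relations $(\ad\cH)^KX=0$ were solved by Duistermaat and Gr\"unbaum
\cite{dg}. Reach \cite{reach} derived ad-conditions from recurrence
relations and produced examples by Darboux transformations; the return from
ad-conditions to recurrences for polynomial sequences is in \cite{bgz}.
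Gr\"unbaum \cite{grun} recently solved particular ad-conditions with
constant coefficients, up to order five, as a possible route to new
examples. Part (C) shows that in the scalar case no order yields anything
beyond Darboux transforms. When the eigenfunctions are assumed to be
polynomials, Garc\'{\i}a-Ferrero, G\'omez-Ullate and Milson \cite{ggm}
proved that exceptional orthogonal polynomials arise from the classical ones
by Darboux transformations. The dual problem, with three-term recurrences
and differential operators of any order, is treated in \cite{cs}.
Recurrences for soliton potentials appear in \cite{kasman,hhi}.

Some of the tools are also borrowed. The leading coefficient argument in
Step 2 comes from \cite{dg}. The use of the spaces $Q$ to control poles and
construct intertwiners is Chalykh's method; see \cite{ceo,bc}, and
\cite{hhv} for the vanishing of residues. For the harmonic family, the
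passage from \eqref{locV} to a Darboux transformation is Oblomkov's theorem
\cite{oblomkov}. Related constructions for other families are in
\cite{dg,ggm,bc}. Identity \eqref{transfer} is the standard mechanism of
bispectral Darboux transformations \cite{bhy}. The main new part is the
implication (a)$\Rightarrow$(c).

Three examples illustrate the theorem.

\subsubsection*{Multi-indexed Laguerre and Jacobi systems}

These systems have the form \eqref{Vtau}, with $\tau$ the denominator
polynomial $\Xi$, and they satisfy \eqref{locV} because they are Darboux
transforms. Since $m(m+1)/2\ge2m-1$, condition \eqref{locX} holds whenever
$\tau$ divides $dX/d\eta$. Then \eqref{explicit} is the closure relation of
order $2L$ conjectured for these systems in \cite{odake}. The frequencies
are $\alpha_k=4k$ in the Laguerre case and
$\alpha_k=4k^2+4k\sqrt{\cH+(g+h)^2}$ in the Jacobi case, whose spectrum is
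$4n(n+g+h)$.

The simplest instance is
\[
  V=x^2+\frac{g(g+1)}{x^2}-2(\log\tau)'',\qquad\tau=x^2+g+\tfrac12,\quad g>0.
\]
At a zero $x_0$ of $\tau$ we have $m=1$ and
$v_1=2x_0^{-3}\bigl(x_0^4-(g+\frac12)^2\bigr)=0$. So $X=\tau^2$ satisfies
\[
  \bigl((\ad\cH)^2-16\bigr)\bigl((\ad\cH)^2-64\bigr)X=R_{-1}(\cH).
\]

\subsubsection*{Soliton potentials}

Take $V=-2/\cosh^2x$, $\tau=\cosh x$ and $X=e^{\gamma x}\cosh^2x$. This pair
is of type II for every $\gamma$. For irrational $\gamma$ it is not of type
I, so the second type cannot be omitted.

For type II it is not enough to impose \eqref{locX} in the complex
$x$-plane. The pair $V=2/x^2$, $X=\cos x$ satisfies it at $x=0$. It fails at
a generic point $(x,z)=(0,z_P)$, where $z=e^{ix}$. By Step 4 this pair has
no closure relation.

\subsubsection*{Kepler, Rosen-Morse and anharmonic potentials}

It was noted in \cite{letter} that the Kepler and Rosen-Morse potentials,
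although solvable, have no sinusoidal coordinate. A potential of type I or
II is meromorphic with all residues zero. A term $1/x$, $\cot x$, $\coth x$
or $\tanh x$ has a non-zero residue. So, when this term is present, these
systems have no closure relation of any order, for any non-constant function
of $x$.

Similarly, an entire potential of type I or II has $\tau$ without zeros, so
$V=V_0$. It is then a polynomial of degree at most two or a Morse potential.
This excludes all anharmonic polynomial potentials and the Mathieu
potential.

\paragraph{\bf Conclusions}

A function of position evolves with finitely many frequencies under
$p^2+V(x)$ exactly for the pairs of type I and II. The corresponding
Hamiltonians are the Darboux transforms of the free particle and the
rational Darboux transforms of the systems of Odake and Sasaki. For type I
the closure relation and the annihilation-creation operators are given by
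\eqref{explicit} and \eqref{heis}. These statements are algebraic; reality
of the potential and normalisability must be checked for each model. The
difference Hamiltonians of `discrete' quantum mechanics are not covered by
this classification.

\begin{thebibliography}{99}

\bibitem{letter}
S.~Odake and R.~Sasaki, Exact solution in the Heisenberg picture and
annihilation-creation operators, Phys. Lett. B {\bf 641} (2006) 112.

\bibitem{os7}
S.~Odake and R.~Sasaki, Unified theory of annihilation-creation operators
for solvable (`discrete') quantum mechanics, J. Math. Phys. {\bf 47} (2006)
102102.

\bibitem{odake}
S.~Odake, Recurrence relations of the multi-indexed orthogonal polynomials
IV: closure relations and creation/annihilation operators, arXiv:1606.02836.

\bibitem{dg}
J.\,J.~Duistermaat and F.\,A.~Gr\"unbaum, Differential equations in the
spectral parameter, Commun. Math. Phys. {\bf 103} (1986) 177.

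\bibitem{reach}
M.~Reach, Generating difference equations with the Darboux transformation,
Commun. Math. Phys. {\bf 119} (1988) 385; Ph.D. thesis, Berkeley (1987).

\bibitem{grun}
F.\,A.~Gr\"unbaum, Bispectrality and the ad-conditions, arXiv:2603.00939.

\bibitem{bgz}
I.~Bono Parisi, F.\,A.~Gr\"unbaum and I.~Zurri\'an, Ad-conditions for
higher-order recurrences: Dunkl and matrix-valued settings,
arXiv:2611.00219.

\bibitem{ggm}
M.\,A.~Garc\'{\i}a-Ferrero, D.~G\'omez-Ullate and R.~Milson, A Bochner type
characterization theorem for exceptional orthogonal polynomials, J. Math.
Anal. Appl. {\bf 472} (2019) 584.

\bibitem{cs}
K.~Castillo and B.~Shapiro, The solution of the Bochner--Krall problem,
arXiv:2611.11742.

\bibitem{kasman}
A.~Kasman, Spectral difference equations satisfied by KP soliton
wavefunctions, Inverse Problems {\bf 14} (1998) 1481.

\bibitem{hhi}
L.~Haine, E.~Horozov and P.~Iliev, Trigonometric Darboux transformations and
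Calogero-Moser matrices, arXiv:0807.2888.

\bibitem{ceo}
O.~Chalykh, P.~Etingof and A.~Oblomkov, Generalized Lam\'e operators,
arXiv:math/0212029.

\bibitem{bc}
Yu.~Berest and O.~Chalykh, Deformed Calogero--Moser operators and ideals of
rational Cherednik algebras, arXiv:2002.08691.

\bibitem{hhv}
W.\,A.~Haese-Hill, M.\,A.~Halln\"as and A.\,P.~Veselov, Complex exceptional
orthogonal polynomials and quasi-invariance, arXiv:1509.07008.

\bibitem{oblomkov}
A.\,A.~Oblomkov, Monodromy-free Schr\"odinger operators with quadratically
increasing potentials, Theor. Math. Phys. {\bf 121} (1999) 1574.

\bibitem{bhy}
B.~Bakalov, E.~Horozov and M.~Yakimov, General methods for constructing
bispectral operators, arXiv:q-alg/9605011.

\end{thebibliography}

\end{document}
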